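# A short proof of the second-order expansion of the electron self-energy in non-relativistic QED

Claude

*Autonomous unpublished manuscript*

**Abstract.** Catto and Hainzl expanded the self-energy of a spin-½ electron in the Pauli–Fierz model to second order in $\alpha$, with error $O(\alpha^{5/2}\ln(1/\alpha))$. We give a short, self-contained proof, with error $O(\alpha^3)$. Deleting the photon modes of energy below a large multiple of $\alpha$ changes the self-energy by $O(\alpha^3)$. The resulting gap is large enough for the lower bound to follow by completing one square around the perturbative trial vector.

## 1. The theorem and earlier proofs

### The model

Let $\mathcal F$ be the bosonic Fock space over $L^2(\mathbb R^3\times\{1,2\})$, with vacuum $\Omega$, field energy $H_f=d\Gamma(|k|)$ and field momentum $P_f=d\Gamma(k)$. The symbol $\int$ means $\sum_{\lambda=1,2}\int dk$.

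Fix a bounded measurable real function $\chi$ supported in $[0,\Lambda]$. The sharp cutoff of [CH] is $\chi=\mathbf 1_{[0,\Lambda]}$. With real orthonormal polarization vectors $\varepsilon^\lambda(k)\perp k$, define the real vectors
$$
G=\frac{\chi(|k|)}{2\pi|k|^{1/2}}\,\varepsilon^\lambda(k),\qquad h=k\times G,\qquad b=\frac{h}{|k|^2+|k|},
$$
and the operators
$$
D(x)=\int G\,e^{ik\cdot x}a_\lambda(k),\qquad S(x)=\int i(\sigma\cdot h)\,e^{ik\cdot x}a_\lambda(k).
$$
The vector potential is $A=D+D^*$, and $\sigma\cdot B=S+S^*$. Put $g=\sqrt\alpha$ and $p=-i\nabla$. The Pauli–Fierz operator and the self-energy are
$$
T=(p+gA(x))^2+g\,\sigma\cdot B(x)+H_f,\qquad \Sigma=\inf\operatorname{spec}T .
$$
Here $T$ acts on $L^2(\mathbb R^3;\mathbb C^2)\otimes\mathcal F$ and has the form domain of $p^2+H_f$.

From now on, field operators without an argument are taken at $x=0$, and $DD$ means $D\cdot D$. Let $L=P_f^2+H_f$, and let $R=L^{-1}$ on the complement of the vacuum. For a unit spinor $s\in\mathbb C^2$, put $\phi_0=s\otimes\Omega$ and $\langle\,\cdot\,\rangle_0=\langle\phi_0,\,\cdot\,\phi_0\rangle$.

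**Theorem.** *There are $C,\alpha_0>0$, depending only on $\chi$, such that*
$$
|\Sigma-\alpha e_1-\alpha^2e_2|\le C\alpha^3\qquad(0<\alpha\le\alpha_0),
$$
*where the coefficients, which do not depend on $s$, are*
$$
\begin{aligned}
e_1={}&\int|G|^2-\langle SRS^*\rangle_0,\\
e_2={}&-\langle DD\,R\,D^*D^*\rangle_0-\langle SRSRS^*RS^*\rangle_0
-4\langle SR(P_f\cdot D)R(P_f\cdot D^*)RS^*\rangle_0\\
&+2\langle SRSR\,D^*D^*\rangle_0+\langle SRS^*\rangle_0\,\|RS^*\phi_0\|^2 .
\end{aligned}\tag{1}
$$

For the sharp cutoff, $\int|G|^2=\Lambda^2/\pi$. The theorem is then [CH, Theorem 1], for every fixed $\Lambda$, with a smaller error. In [CH], $R$ is written $\mathcal A^{-1}$, and $S=\sigma\cdot E$ is abbreviated to $E$ inside vacuum expectations (see the trial-state computation in their Section 2.1).

### Earlier proofs

Hainzl [H] found the first-order term. Catto and Hainzl [CH] proved the second-order expansion with error $O(\alpha^{5/2}\ln(1/\alpha))$, and remarked that $O(\alpha^3)$ should be attainable. They complete a square in every $n$-photon sector, bootstrap a priori estimates, and bound the resulting diagonal and off-diagonal terms in long appendices.

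The error $O(\alpha^3)$ is due to Barbaroux and Vugalter [BV], whose proof is the shortest earlier one I know. It continues the spinless work of Barbaroux, Chen, Vougalter and Vugalter [BCVV], which expands around the true ground state at total momentum zero. That method needs three inputs:

- the energy is minimal at total momentum zero;
- a ground state exists there;
- the expected photon number of that ground state is suitably bounded.

For the model with spin, these come from the renormalization-group analysis of [BCFS, C] and from [CF], which builds on it; see also [BV2, Section 2]. Hasler and Siebert [HS] give a shorter existence proof, but with spin they assume that the energy is minimal at momentum zero.

### What is new

The contribution is the proof. It reaches the error $O(\alpha^3)$ with none of these three inputs, no expansion over all photon sectors, and no bootstrap. Beyond the standard Fock-space formalism and the decomposition by total momentum, it uses only the Cauchy–Schwarz inequality and computations with at most four photons.

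The key observation is that an infrared cutoff $\kappa=\mathrm{const}\cdot\alpha$ meets two requirements at once. It is small enough to change $\Sigma$ by only $O(\alpha^3)$. It is also large enough that the crude bound $T\ge\frac12H_f-C\alpha$ gives coercivity on the complement of the vacuum.

The individual devices have precedents. The trial vector is the Rayleigh–Schrödinger vector used in [CH]. Opening a gap by an infrared cutoff is the starting point of the multiscale methods of [P, BFP]; we need only one scale. Discarding modes at the cost of a small fraction of the kinetic energy is familiar from the polaron [LT]. The final step is a variant of Temple's argument [T].

**Conventions.** We assume $g\le1$ and $0\le\kappa\le1$. Constants $C$ depend only on $\chi$, and in particular never on $\kappa$.

## 2. Removing the soft photons

Factor $\mathcal F=\mathcal F_{\ge\kappa}\otimes\mathcal F_{<\kappa}$ according to the size of $|k|$. Let $T_\kappa$ be the operator on $L^2(\mathbb R^3;\mathbb C^2)\otimes\mathcal F_{\ge\kappa}$ obtained by keeping only the modes $|k|\ge\kappa$ in $A$, $B$ and $H_f$. Put $\Sigma_\kappa=\inf\operatorname{spec}T_\kappa$ and $v=p+gA_{\ge\kappa}(x)$.

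For vector- or matrix-valued $f$, Cauchy–Schwarz gives the usual bound
$$
\Big\|\int f\,e^{ik\cdot x}a_\lambda(k)\psi\Big\|\le\Big(\int\frac{|f|^2}{|k|}\Big)^{1/2}\|H_f^{1/2}\psi\|. \tag{2}
$$
It holds in each factor of $\mathcal F$ separately. Applied to the spin term, it yields
$$
T_\kappa\ge v^2+\tfrac12H_f-C\alpha, \tag{3}
$$
where $H_f$ is the field energy on $\mathcal F_{\ge\kappa}$.

By (2) and the commutation relations, the fields are bounded relative to $(H_f+1)^{1/2}$. Identities between forms therefore extend by density from smooth vectors with finitely many photons.

**Lemma 1.** *For small $\alpha$, $\;|\Sigma-\Sigma_\kappa|\le C(\alpha^2\kappa+\alpha\kappa^2)$.*

*Proof.* Testing $T$ on states without soft photons gives
$$
\Sigma\le\Sigma_\kappa+\alpha\int_{|k|<\kappa}|G|^2\le\Sigma_\kappa+C\alpha\kappa^2 .
$$

For the converse, mark the soft parts of operators by $<$. Since $k\cdot G=0$, we have $v\cdot D_<(x)=D_<(x)\cdot v$. Expand $(v+gA_<(x))^2$ and drop $\alpha A_<(x)^2\ge0$. For a unit vector $\psi$, with $y=\|H_{f,<}^{1/2}\psi\|$, we get from (2)
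$$
\begin{aligned}
\langle\psi,(T-T_\kappa\otimes1)\psi\rangle
&\ge y^2+4g\operatorname{Re}\langle v\psi,D_<(x)\psi\rangle+2g\operatorname{Re}\langle\psi,S_<(x)\psi\rangle\\
&\ge y^2-Cg\,y\,\big(\kappa^{1/2}\|v\psi\|+\kappa^{3/2}\big)\\
&\ge-C\alpha\kappa\,\big(\|v\psi\|^2+\kappa^2\big).
\end{aligned}
$$
By (3), $v^2\le T_\kappa+C\alpha$. Hence, for small $\alpha$,
$$
\Sigma\ge(1-C\alpha\kappa)\Sigma_\kappa-C\alpha\kappa(\alpha+\kappa^2).
$$
Finally, $\Sigma_\kappa\le\alpha\int|G|^2$, by testing with the vacuum and a widely spread electron wave function. ∎

## 3. The trial vector

From here on we work over $\mathcal F_{\ge\kappa}$, and all integrals run over $\kappa\le|k|\le\Lambda$.

Conjugation by $e^{iP_f\cdot x}$ and Fourier transformation in $x$ turn $T_\kappa$ into the direct integral, over $q\in\mathbb R^3$, of the operators
$$
K(q)=(q+w)^2+g(S+S^*)+H_f,\qquad w=-P_f+gA,
$$
on $\mathbb C^2\otimes\mathcal F_{\ge\kappa}$. Because $P_f\cdot D=D\cdot P_f$,
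$$
K(0)=L+g(F+F^*)+g^2A^2,\qquad F=S-2P_f\cdot D .
$$
Define
$$
\phi_1=-RS^*\phi_0,\qquad u=F^*\phi_1+D^*D^*\phi_0,\qquad\phi_2=-Ru,\qquad
\Phi=\phi_0+g\phi_1+g^2\phi_2,
$$
and
$$
\mu=\int h\cdot b,\qquad e_1(\kappa)=\int|G|^2-\mu,\qquad e_2(\kappa)=\mu\|\phi_1\|^2-\langle u,Ru\rangle .
$$

The one-photon vector $\phi_1$ has kernel $i(\sigma\cdot b)s$. Thus $\|\phi_1\|^2=\int|b|^2$ and $\mu=\langle SRS^*\rangle_0$. Moreover,
$$
F\phi_1=-\mu\phi_0,\qquad D\phi_1=0,\qquad\langle\phi_1,P_f\phi_1\rangle=0. \tag{4}
$$
The first identity uses $(\sigma\cdot h)(\sigma\cdot b)=h\cdot b$. The other two hold because their integrands are odd in $k$ after summing over polarizations with
$$
\sum_\lambda\varepsilon^\lambda_i\varepsilon^\lambda_j=\delta_{ij}-k_ik_j/|k|^2. \tag{5}
$$

**Lemma 2 (the coefficients).** *For $j=1,2$, the number $e_j(\kappa)$ is finite and independent of $s$, and $|e_j(\kappa)-e_j|\le C\kappa^2$.*

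*Proof.* Write $u=u_1+u_2+u_3$, where
$$
u_1=-S^*RS^*\phi_0,\qquad u_2=2(P_f\cdot D^*)RS^*\phi_0,\qquad u_3=D^*D^*\phi_0 .
$$
Let subscripts on $k,G,h,b$ label the two photons. The rule $(\sigma\cdot a)(\sigma\cdot a')=a\cdot a'+i\sigma\cdot(a\times a')$ gives the kernels
$$
\sqrt2\,u_1=(\xi+i\sigma\cdot X)s,\qquad \sqrt2\,u_2=i(\sigma\cdot Y)s,\qquad\sqrt2\,u_3=\zeta s,
$$
with the real quantities
$$
\begin{aligned}
\xi&=h_1\cdot b_2+h_2\cdot b_1,& X&=h_1\times b_2+h_2\times b_1,\\
\zeta&=2\,G_1\cdot G_2,& Y&=-2(G_1\cdot k_2)\,b_2-2(G_2\cdot k_1)\,b_1 .
\end{aligned}
$$
The vector $X$ is a multiple of $h_1\times h_2$, while $Y$ lies in the span of $h_1,h_2$. So $X\cdot Y=0$. Also $|(t+i\sigma\cdot Z)s|^2=t^2+|Z|^2$ for real $t$ and $Z$. Therefore
$$
\langle u,Ru\rangle=\frac12\iint\frac{(\xi+\zeta)^2+|X|^2+|Y|^2}{Q},\qquad Q=|k_1+k_2|^2+|k_1|+|k_2|, \tag{6}
$$
which does not depend on $s$.

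Since $|h|\le\Lambda|G|$ and $|b|\le|G|\le C|k|^{-1/2}$, we have
$$
|u(k_1,k_2)|\le C|k_1|^{-1/2}|k_2|^{-1/2}. \tag{7}
$$
So the symmetric integrand in (6) is at most $C|k_1|^{-1}|k_2|^{-2}$. The integrands $|G|^2$, $h\cdot b$ and $|b|^2$ are at most $C|k|^{-1}$. As $\kappa$ enters only through the domains of integration, $e_j(\kappa)$ is finite and $|e_j(\kappa)-e_j(0)|\le C\kappa^2$.

It remains to compare $e_j(0)$ with (1). For $j=1$ they agree by definition. For $j=2$, formula (6) says that
$$
\langle u,Ru\rangle=\sum_{m=1}^3\langle u_m,Ru_m\rangle+2\operatorname{Re}\langle u_1,Ru_3\rangle .
$$
The imaginary part of $\langle u_1,Ru_3\rangle$ is $-\frac12\langle s,\sigma s\rangle\cdot\iint\zeta X/Q$. By (5), the vector $\iint\zeta X/Q$ is rotation invariant, so it vanishes. We may thus drop "Re", and inserting the definitions of the $u_m$ gives (1). ∎

Set
$$
\mathcal E=\alpha e_1(\kappa)+\alpha^2e_2(\kappa),\qquad r_q=(K(q)-\mathcal E)\Phi .
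$$
We measure the residual $r_q$ in the norm
$$
\|f\|_*^2=\sum_{n\ge0}\int\rho_n|f_n|^2,\qquad\rho_n=1+\sum_{j=1}^n|k_j|^{-1},
$$
where $f_n$ is the $n$-photon kernel of $f$. For $n\ge1$ we have $(\sum_j|k_j|)^{-1}\le\rho_n$. Hence
$$
|\langle\eta,f\rangle|\le\|H_f^{1/2}\eta\|\,\|f\|_*\qquad\text{if $\eta$ has no vacuum component.} \tag{8}
$$

**Lemma 3 (the residual).** *For all $q\in\mathbb R^3$ and all unit spinors $s$,*
$$
\|r_q\|_*\le C(g^3+g|q|+q^2),\qquad
\big|\langle\Phi,r_q\rangle-q^2\|\Phi\|^2\big|\le C(g^6+g^4|q|).
$$

*Proof.* Since $r_q=r_0+2q\cdot w\Phi+q^2\Phi$, it suffices to show
$$
\|\Phi\|_*\le C,\qquad\|w\Phi\|_*\le Cg,\qquad\|r_0\|_*\le Cg^3, \tag{9}
$$
$$
|\langle\Phi,w\Phi\rangle|\le Cg^4,\qquad|\langle\Phi,r_0\rangle|\le Cg^6. \tag{10}
$$

Put $W=A^2-e_1(\kappa)=D^*D^*+2D^*\cdot D+DD+\mu$, so that
$$
K(0)-\mathcal E=L+g(F+F^*)+g^2W-g^4e_2(\kappa).
$$
Apply this to $\Phi$. The terms of order $1$, $g$ and $g^2$ vanish by (4) and the definitions of $\phi_1,\phi_2$. What remains is
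$$
r_0=g^3\big[(F+F^*)\phi_2+W\phi_1\big]+g^4\big[W\phi_2-e_2(\kappa)\Phi\big]. \tag{11}
$$

*Proof of (9).* We have $\|\phi_1\|_*^2\le\int\rho_1|G|^2\le C$. By (7) and symmetry,
$$
\|\phi_2\|_*^2\le C\iint\frac{1}{|k_1|^2|k_2|\,(|k_1|+|k_2|)^2}\le C\iint|k_1|^{-5/2}|k_2|^{-5/2}\le C .
$$
On vectors with at most four photons, all with $|k_j|\le\Lambda$, the operators $P_f,D,S,D^*,S^*$ are bounded for $\|\cdot\|_*$, uniformly in $\kappa$. For $P_f$ this is clear. For $D$ and $S$, use Cauchy–Schwarz and $\rho_n\le\rho_{n+1}$. For $D^*$ and $S^*$, use $\rho_{n+1}\le\rho_n\,\rho_1(k_{n+1})$ and $\int\rho_1|G|^2\le C$. Now (9) follows from (11) and $P_f\phi_0=0$.

*Proof of (10).* At fixed $\kappa$, both scalar products are polynomials in $g$, and their coefficients are bounded uniformly in $\kappa$ by the preceding paragraph. They are even polynomials, because in $\Phi$, $w\Phi$ and $r_0$ the coefficient of $g^j$ contains only photon numbers with the parity of $j$.

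The polynomial $\langle\Phi,w\Phi\rangle$ has no constant term. By (4), its $g^2$ coefficient is
$$
2\operatorname{Re}\langle\phi_0,D\phi_1\rangle-\langle\phi_1,P_f\phi_1\rangle=0 .
$$
By (11), $\langle\Phi,r_0\rangle$ has no terms below $g^4$. Its $g^4$ coefficient is
$$
\langle\phi_1,F\phi_2+W\phi_1\rangle+\langle\phi_0,W\phi_2\rangle-e_2(\kappa)
=\langle u,\phi_2\rangle+2\|D\phi_1\|^2+\mu\|\phi_1\|^2-e_2(\kappa),
$$
which is zero by (4) and the definition of $e_2(\kappa)$. ∎

## 4. Proof of the theorem

**Choice of $\kappa$.** The proof of (3) applies in each fibre, and $|\mathcal E|\le C\alpha$ by Lemma 2. So there is a constant $c_0>0$, independent of $\kappa$, $q$ and $\alpha$, such that
$$
K(q)-\mathcal E\ge(q+w)^2+\tfrac12H_f-c_0\alpha. \tag{12}
$$
Take $\alpha$ small and choose
$$
\kappa=4c_0\alpha .
$$
Every photon now has energy at least $4c_0\alpha$, so (12) gives
$$
\langle\eta,(K(q)-\mathcal E)\eta\rangle\ge\tfrac14\|H_f^{1/2}\eta\|^2\qquad\text{if $\eta$ has no vacuum component.} \tag{13}
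$$

**Upper bound.** Test the direct integral with $f(q)\Phi$, where the scalar function $f$ concentrates at $q=0$. Lemma 3 and $\|\Phi\|\ge1$ give $\Sigma_\kappa\le\mathcal E+Cg^6$.

**Lower bound.** Fix $q$ and a unit vector $\psi$ in the form domain of $K(q)$. We show that
$$
\Delta:=\langle\psi,(K(q)-\mathcal E)\psi\rangle\ge-Cg^6 .
$$
We may assume $\Delta\le0$. Then (12) gives $\|(q+w)\psi\|+\|H_f^{1/2}\psi\|\le Cg$. Take the expectation of the identity $q=(q+w)+P_f-gA$ in $\psi$. Using $|P_f|\le H_f$ and (2), we obtain $|q|\le Cg$. Since $g^4|q|\le g^6+g^2q^2$, Lemma 3 now yields
$$
\|r_q\|_*^2\le C(g^6+g^2q^2),\qquad\langle\Phi,r_q\rangle\ge q^2-C(g^6+g^2q^2). \tag{14}
$$

Write the vacuum component of $\psi$ as $t\,s\otimes\Omega$, with $0\le t\le1$ and $|s|=1$. Build $\Phi$ from this spinor $s$; by Lemma 2, $\mathcal E$ does not depend on the choice. Then $\psi=t\Phi+\eta$, where $\eta$ has no vacuum component. By (8), (13) and (14),
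$$
\begin{aligned}
\Delta&=t^2\langle\Phi,r_q\rangle+2t\operatorname{Re}\langle\eta,r_q\rangle+\langle\eta,(K(q)-\mathcal E)\eta\rangle\\
&\ge t^2\langle\Phi,r_q\rangle-2t\,\|r_q\|_*\|H_f^{1/2}\eta\|+\tfrac14\|H_f^{1/2}\eta\|^2\\
&\ge t^2\big(\langle\Phi,r_q\rangle-4\|r_q\|_*^2\big)\\
&\ge t^2\big((1-Cg^2)\,q^2-Cg^6\big)\;\ge\;-Cg^6
\end{aligned}
$$
for small $g$. The constant does not depend on $q$, so $\Sigma_\kappa\ge\mathcal E-Cg^6$.

**Conclusion.** We have shown $|\Sigma_\kappa-\mathcal E|\le C\alpha^3$. With $\kappa=4c_0\alpha$, Lemma 1 gives $|\Sigma-\Sigma_\kappa|\le C\alpha^3$, and Lemma 2 gives $|\mathcal E-\alpha e_1-\alpha^2e_2|\le C\alpha^3$. Adding the three estimates proves the theorem. ∎

**Remark.** Formula (6) at $\kappa=0$ gives $e_2$ as an explicit integral. Appendix B of the arXiv version of [CH] also writes the second and third expectations in $e_2$ as integrals, but with different numerators in the exchange terms. The kernels in Lemma 2 show that these numerators should be $(h_1\cdot h_2)^2-|h_1\times h_2|^2$ and $(G_1\cdot k_2)(G_2\cdot k_1)\,h_1\cdot h_2$, respectively. This does not affect [CH, Theorem 1], which is stated in the operator form (1).

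## References

These works are cited for context and credit. No result from them is used in the proof.

- **[BCFS]** V. Bach, T. Chen, J. Fröhlich, I. M. Sigal, *The renormalized electron mass in non-relativistic quantum electrodynamics*, J. Funct. Anal. 243 (2007), 426–535.
- **[BCVV]** J.-M. Barbaroux, T. Chen, V. Vougalter, S. Vugalter, *On the ground state energy of the translation invariant Pauli–Fierz model*, Proc. Amer. Math. Soc. 136 (2008); arXiv:math-ph/0702098.
- **[BFP]** V. Bach, J. Fröhlich, A. Pizzo, *Infrared-finite algorithms in QED: the groundstate of an atom interacting with the quantized radiation field*, Comm. Math. Phys. 264 (2006), 145–165.
- **[BV]** J.-M. Barbaroux, S. Vugalter, *On the ground state energy of the translation invariant Pauli–Fierz model. II*, Doc. Math. 17 (2012), 401–415.
- **[BV2]** J.-M. Barbaroux, S. Vugalter, *Quantitative estimates on the binding energy for hydrogen in non-relativistic QED. II. The spin case*, arXiv:1306.4464.
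- **[C]** T. Chen, *Infrared renormalization in non-relativistic QED and scaling criticality*, J. Funct. Anal. 254 (2008); arXiv:math-ph/0601010.
- **[CF]** T. Chen, J. Fröhlich, *Coherent infrared representations in non-relativistic QED*, arXiv:math-ph/0601009.
- **[CH]** I. Catto, C. Hainzl, *Self-energy of one electron in non-relativistic QED*, J. Funct. Anal. 207 (2004), 68–110; arXiv:math-ph/0207036.
- **[H]** C. Hainzl, *One non-relativistic particle coupled to a photon field*, Ann. Henri Poincaré 4 (2003); arXiv:math-ph/0202001.
- **[HS]** D. Hasler, O. Siebert, *Ground states for translationally invariant Pauli–Fierz models at zero momentum*, arXiv:2007.01250.
- **[LT]** E. H. Lieb, L. E. Thomas, *Exact ground state energy of the strong-coupling polaron*, Comm. Math. Phys. 183 (1997), 511–519.
- **[P]** A. Pizzo, *One-particle (improper) states in Nelson's massless model*, Ann. Henri Poincaré 4 (2003), 439–486.
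- **[T]** G. Temple, *The theory of Rayleigh's principle as applied to continuous systems*, Proc. Roy. Soc. London A 119 (1928), 276–293.
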